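# De Branges' inverse spectral theorem for complex symmetric operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Štampach attached to a non-self-adjoint Jacobi or Schrödinger operator a *spectral pair*, consisting of a measure and a phase function. We solve the inverse problem for arbitrary spectral pairs. The right objects are the anti-linear canonical systems $Ju'=-\lambda H\bar u$ with a complex Hermitian Hamiltonian $H\ge0$. We prove that they are in homeomorphic bijection with their Weyl functions; the case of real $H$ is de Branges' theorem. The main step is an ordering theorem at spectral multiplicity two. As one application, we prove the Borg–Marchenko theorem for all locally integrable complex potentials, in both the limit point and the limit circle case.

## 1. Introduction

A *spectral pair* $(\nu,\psi)$ consists of an even positive measure $\nu$ on $\mathbb R$ with $\int(1+t^2)^{-1}d\nu<\infty$ and an odd complex function $\psi$ with $|\psi|\le1$. We identify it with the matrix measure
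$$d\mu=\begin{pmatrix}1&\psi\\ \bar\psi&1\end{pmatrix}d\nu .\tag{1.1}$$
For a Jacobi or Schrödinger operator $\mathcal T$ with complex coefficients, the spectral measure of the hermitisation $\left(\begin{smallmatrix}0&\mathcal T\\ \mathcal T^*&0\end{smallmatrix}\right)$ has this form.

### Previous results

- Pushnitski and Štampach [PS1, PS2] proved that bounded Jacobi matrices with $a_n>0$, $b_n\in\mathbb C$ correspond bijectively to the pairs in which $\nu$ is a probability measure with compact infinite support.
- Eichinger, Lukić and Young [ELY] extended this to proper unbounded Jacobi matrices and completely determinate pairs. They also proved continuity of the direct map.
- For half-line Schrödinger operators, the pair determines a complex potential that is bounded [PS3] or integrable [PS4]. Locally integrable potentials are left aside in [PS4]. As noted in [PS3], surjectivity was known only in the discrete case.

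The final result of this kind in the self-adjoint theory is de Branges' theorem: every Herglotz function is the Weyl function of exactly one trace-normed real $2\times2$ canonical system [dB, Wi, Re, Ro]. We prove its counterpart for spectral pairs.

### The main theorem

Write
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \epsilon=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \hat a=\begin{pmatrix}0&a\\ \bar a&0\end{pmatrix}\ \ (a\in\mathbb C).$$
A *Hamiltonian* is a measurable function
$$H=\begin{pmatrix}h_1&h\\ \bar h&h_2\end{pmatrix}\ge0,\qquad \operatorname{tr}H=1,$$
on $[0,\infty)$, where $h$ is complex. Let $\mathcal H$ be the set of Hamiltonians with the weak-\* topology of $L^\infty$. It is compact and metrisable.

The anti-linear canonical system is $Ju'=-\lambda H\bar u$, with $u(x)\in\mathbb C^2$. Treating $v=\bar u$ as an independent unknown gives its hermitisation
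$$Ju'=-zHv,\qquad Jv'=-z\bar Hu,\qquad z\in\mathbb C.\tag{1.2}$$
With $Y=\binom{Y_1}{Y_2}$, $Y_1=\binom{v_1}{u_1}$ and $Y_2=\binom{u_2}{v_2}$, this reads
$$\mathbf JY'=-z\mathbf HY,\qquad \mathbf J=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\quad \mathbf H=\begin{pmatrix}h_1I&\hat h\\ \hat h&h_2I\end{pmatrix}.\tag{1.3}$$
The norm of $L^2(\mathbf H)$ is given by $\|Y\|^2=\int Y^*\mathbf HY=\int(v^*Hv+u^*\bar Hu)$.

Let $\mathcal N$ be the set of functions on $\mathbb C\setminus\mathbb R$ of the form
$$M(z)=\hat a+\beta zI+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t),\tag{1.4}$$
where $a\in\mathbb C$, $\beta\ge0$ and $\mu$ is any spectral pair. Put $\overline{\mathcal N}=\mathcal N\cup\{\infty\}$. Give it the topology of locally uniform convergence of $S=(M-i)(M+i)^{-1}$ on $\mathbb C_+$, with $S=I$ for $M=\infty$.

**Theorem 1.** *For each $H\in\mathcal H$ there is $M_H\in\overline{\mathcal N}$ such that, for $z\in\mathbb C_+$, the solutions of (1.3) in $L^2(\mathbf H)$ are exactly those with $Y_1(0)=M_H(z)Y_2(0)$. (For $M_H=\infty$ this means $Y_2(0)=0$.) The map $H\mapsto M_H$ is a homeomorphism of $\mathcal H$ onto $\overline{\mathcal N}$.*

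Thus every spectral pair comes from a Hamiltonian. That Hamiltonian is unique up to the elementary operations (A) and (C) of Section 3, which change $a$ and $\beta$.

Interchanging $u$ and $v$ gives $M_{\bar H}=\epsilon M_H\epsilon$. If $H$ is real with scalar Weyl function $m$, then $M_H(z)=m(z)\frac{I+\epsilon}2-m(-z)\frac{I-\epsilon}2$. So Theorem 1 contains de Branges' theorem, which we do not use.

Section 7 gives three applications.

- **Theorem 2.** The spectral pair determines a Sturm–Liouville operator with complex coefficients up to a Liouville transformation. For Schrödinger operators with complex $q\in L^1_{\rm loc}[0,b)$, it determines $b$, $q$ and the boundary conditions.
- **Theorem 3.** Weyl functions of smooth compactly supported complex potentials are dense in $\overline{\mathcal N}$. So $\mathcal H$ is exactly the closure of the Schrödinger class.
- **Theorem 4.** For every complex Jacobi matrix, proper or not, we describe all spectral pairs with its moments.

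### The difficulty

Uniqueness is false for general $4\times4$ canonical systems. For example, every $\mathbf H=\operatorname{diag}(\rho,1-\rho,\rho,1-\rho)$ with measurable $\frac13\le\rho\le\frac23$ has the Weyl function $iI\in\mathcal N$. General matrix uniqueness theorems therefore prescribe further data [AD]. What fails is de Branges' ordering theorem [dB, Theorem 35].

We prove an ordering theorem for the systems (1.3). Following de Branges, we attach two entire functions to two incomparable subspaces. In his setting they cannot be large at the same point. Ours are $2\times2$ matrices, and they can.

The new idea is that a Kramers degeneracy makes their two singular values coincide on the imaginary axis. We can then glue the larger singular value on one half of a circle to the smaller one on the other half. The glued functions have almost disjoint supports, and a monotonicity argument in the style of Carleman and Alt–Caffarelli–Friedman [ACF] applies.

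Sections 2 and 3 adapt standard arguments (see [Re]) to our symmetries.

## 2. The direct problem

Let $T(x,z)$ be the matrix solution of (1.3) with $T(0,z)=I$. It is entire in $z$ and $\|T\|\le e^{x|z|}$. Write $X^\sharp(z)=X(\bar z)^*$. Then $T^\sharp\mathbf JT=\mathbf J=T\mathbf JT^\sharp$.

For $Y\in\mathbb C^4$ put $Y^\pm=Y_1\pm iY_2$ and
$$[Y]=\tfrac1{2i}Y^*\mathbf JY=\operatorname{Im}Y_2^*Y_1=\tfrac14\big(|Y^+|^2-|Y^-|^2\big).$$
Every solution of
$$\mathbf JY'=-\mathbf H(zY+f)\tag{2.1}$$
satisfies $[Y]'=-\operatorname{Im}Y^*\mathbf H(zY+f)$. For $f=0$ this gives
$$[Y(0)]-[Y(x)]=\operatorname{Im}z\int_0^xY^*\mathbf HY.\tag{2.2}$$

**Symmetries.** Let $\kappa c=\epsilon\bar c$ on $\mathbb C^2$, and put $\mathsf P=\operatorname{diag}(\sigma,-\sigma)$, $\mathsf C=\operatorname{diag}(\kappa,\kappa)$. Both commute with $\mathbf H$, so they act on $L^2(\mathbf H)$ as a unitary and an anti-unitary involution. Since $\mathsf P\mathbf J=-\mathbf J\mathsf P$ and $\mathsf C\mathbf J=\mathbf J\mathsf C$,
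$$\mathsf PT(x,z)\mathsf P=T(x,-z),\qquad \mathsf CT(x,z)\mathsf C=T(x,\bar z).$$
Also $\mathsf{PC}=-\mathsf{CP}$. Hence $\mathsf{PC}$ is anti-linear, has square $-1$, and commutes with $T(x,iy)$ for real $y$.

We repeatedly use *Kramers' principle*: a finite-dimensional space carrying an anti-linear map of square $-1$ has even dimension.

**Planes.** A *plane* is a two-dimensional subspace of $\mathbb C^4$. It is *nonnegative* if $[Y]\ge0$ on it. Equivalently, it has the form $Y^-=SY^+$ with $\|S\|\le1$. Holomorphy and convergence of such planes refer to $S$. Put $L_\infty=\{Y_2=0\}$. The bilinear form $\omega(Y,Z)=(\mathsf CY)^*\mathbf JZ$ vanishes on $L_\infty$ and is preserved by $T(x,z)$.

Call a holomorphic family $L(z)$, $z\in\mathbb C_+$, of nonnegative planes *admissible* if $\omega$ vanishes on each $L(z)$ and $\mathsf{PC}L(iy)=L(iy)$ for $y>0$.

**Lemma 2.1.** *The admissible families are $L\equiv L_\infty$ and the graphs $\{Y_1=M(z)Y_2\}$ with $M\in\mathcal N$.*

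*Proof.* The intersection $L(z)\cap L_\infty$ corresponds to the fixed vectors of $S(z)$. By the maximum principle these do not depend on $z$. At $z=i$ the intersection has even dimension. So either $L\equiv L_\infty$, or $L$ is the graph of a matrix Herglotz function $M$. Extend $M$ by $M(\bar z)=M(z)^*$.

The form $\omega$ vanishes on the graph if and only if $\epsilon M=M^T\epsilon$, that is, $M_{11}=M_{22}$. Given this, $\mathsf{PC}$-invariance means $\sigma M(z)\sigma=-M(-z)$ on the imaginary axis, hence everywhere. By uniqueness of the Herglotz representation, these two identities are equivalent to the form (1.4), (1.1). ∎

Let $L_H(z)$ be the set of initial values of the solutions of (1.3) that lie in $L^2(\mathbf H)$.

**Proposition 2.2.** *$L_H$ is an admissible family, and $T(x,z)L_H(z)$ is nonnegative for all $x$. The resulting map $H\mapsto M_H\in\overline{\mathcal N}$ is continuous.*

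*Proof.* **Step 1.** By (2.2), the planes $T(n,z)^{-1}L_\infty$ are nonnegative, and so are their images under $T(x,z)$ for $x\le n$. By Montel's theorem, a subsequence converges to a holomorphic family $L(z)$. The form $\omega$ vanishes on it, and all $T(x,z)L(z)$ are nonnegative. By (2.2), $L(z)\subset L_H(z)$.

**Step 2.** Let $z=iy$. By Kramers' principle, $\dim L_H(z)$ is $2$ or $4$. Suppose it is $4$. Applying $\mathsf C$, all solutions at $\bar z$ are square integrable too, so $T^\sharp\mathbf HT\in L^1$. The matrix $X=T^{-1}$ satisfies $X'=-z\mathbf J(T^\sharp\mathbf HT)X$, so it is bounded by Gronwall's lemma. Then $\mathbf H=X^*(T^*\mathbf HT)X$ is integrable, which is false.

Hence $L(iy)=L_H(iy)$, and $L$ is admissible.

**Step 3.** If $L\equiv L_\infty$, then (2.2) shows that solutions starting in $L_\infty$ satisfy $\mathbf HY=0$ and so are constant. Thus $H=\operatorname{diag}(0,1)$, and $L_H=L_\infty$ by inspection.

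Otherwise $L$ is the graph of some $M\in\mathcal N$. For nonreal $z$ put $\Phi=T\binom I0$ and $\Psi=T\binom MI$. For $f\in L^2(\mathbf H)$ define
$$(R(z)f)(x)=\Psi(x,z)\int_0^x\Phi^\sharp\mathbf Hf+\Phi(x,z)\int_x^\infty\Psi^\sharp\mathbf Hf.\tag{2.3}$$
Since $\Psi\Phi^\sharp-\Phi\Psi^\sharp=\mathbf J$, the function $Y=R(z)f$ solves (2.1), and $Y_2(0)=0$.

If $z\in\mathbb C_+$ and $f$ has compact support, then $[Y(0)]=0$ and $[Y(x)]\ge0$ for large $x$. Integrating $[Y]'$ gives $\operatorname{Im}z\,\|Y\|^2\le\|Y\|\|f\|$. By Fatou's lemma and the symmetry $\mathsf C$,
$$\|R(z)\|\le1/|\operatorname{Im}z|\qquad(z\notin\mathbb R).$$

Now let $Y\in L^2(\mathbf H)$ solve (1.3) at $z\in\mathbb C_+$, with $Y_2(0)=0$. Step 2 implies that $Y=(z-iy)R(iy)Y$ pointwise. For large $y$ we have $|z-iy|<y$. Hence $\|Y\|=0$, and then $Y\equiv0$. So $L_H(z)\cap L_\infty=\{0\}$, which forces $L_H(z)=L(z)$.

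**Step 4.** If $H_n\to H$, then $T_n\to T$ pointwise, by the Arzelà–Ascoli theorem and the integral equation. Any limit of the planes $L_{H_n}(z)$ therefore stays nonnegative under all $T(x,z)$. By (2.2) it equals $L_H(z)$. Montel's theorem finishes the proof. ∎

For $M=M_H\ne\infty$, define $\Gamma(z):\mathbb C^2\to L^2(\mathbf H)$ by $\Gamma(z)c=\Psi(\cdot,z)c$. By Step 3, $R(z)f$ is the only square integrable solution of (2.1) with $Y_2(0)=0$. This gives the first of the following identities, and evaluating it at $x=0$ gives the second:
$$R(z)\Gamma(w)=\frac{\Gamma(z)-\Gamma(w)}{z-w},\qquad \Gamma(\bar z)^*\Gamma(w)=\frac{M(z)-M(w)}{z-w}.\tag{2.4}$$
In particular $\Gamma$ is holomorphic. The symmetries of $T$ and $M$ give
$$\mathsf P\Gamma(z)=-\Gamma(-z)\sigma,\qquad \mathsf C\Gamma(z)=\Gamma(\bar z)\kappa.\tag{2.5}$$

## 3. Surjectivity

If $G^*\mathbf JG=\mathbf J$, the substitution $Y\mapsto GY$ replaces $\mathbf H$ by $(G^{-1})^*\mathbf HG^{-1}$ and $L_H$ by $GL_H$. We use three operations. After the first, we change the variable $x$ to restore $\operatorname{tr}H=1$.

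- **(A)** $G=\left(\begin{smallmatrix}I&\hat a\\0&I\end{smallmatrix}\right)$ replaces $H$ by $EHE^*$, where $E=\left(\begin{smallmatrix}1&0\\-\bar a&1\end{smallmatrix}\right)$, and $M$ by $M+\hat a$.
- **(B)** $G=\mathbf J$ replaces $(h_1,h_2,h)$ by $(h_2,h_1,-h)$, and $M$ by $-M^{-1}$. It interchanges $0$ and $\infty$.
- **(C)** Inserting an initial interval of length $\beta$ on which $H=\operatorname{diag}(0,1)$ replaces $M$ by $M+\beta zI$.

**Proposition 3.1.** *Every rational $M\in\mathcal N$ is the Weyl function of a piecewise constant Hamiltonian of rank one. These functions are dense in $\overline{\mathcal N}$, and $H\mapsto M_H$ is onto.*

*Proof.* For rational $M$ let $d(M)=\operatorname{rank}(\beta I)+\sum_t\operatorname{rank}\mu(\{t\})$. This is the rank of the positive kernel $(M(z)-M(w)^*)/(z-\bar w)$. Passing to $-M^{-1}$ multiplies the kernel by invertible matrices on both sides, so it preserves $d$.

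By (A) and (C) it suffices to realise $M_0=\int(t-z)^{-1}d\mu$ with finitely supported $\mu$. If $\mu=0$, take $H=\operatorname{diag}(1,0)$. Otherwise $\mu(\mathbb R)=\nu(\mathbb R)I>0$, so $\operatorname{Im}M_0>0$ on $\mathbb C_+$. Inversion preserves the two identities in the proof of Lemma 2.1. Hence
$$-M_0^{-1}=\hat a+\nu(\mathbb R)^{-1}zI+M_1,$$
where $M_1$ has the same form as $M_0$ and $d(M_1)=d(M_0)-2$. Induction and (A)–(C) give the first claim.

Any $\mu$ in (1.4) can be approximated by restricting it to $[-n,n]$ and pushing it forward under an odd step function close to the identity. This preserves the form (1.1). Also $nzI\to\infty$. So the range of $H\mapsto M_H$ is dense. It is compact by Proposition 2.2. ∎

## 4. A lemma on entire matrix functions

The *Cartwright class* consists of the entire functions $F$ of exponential type with $\int\log^+|F(t)|\,(1+t^2)^{-1}dt<\infty$. We use these classical facts [Le]:

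- The class is an algebra, and it is invariant under complex translations.
- For $F\not\equiv0$, the numbers $h_\pm(F)=\limsup_{y\to+\infty}y^{-1}\log|F(\pm iy)|$ are finite and additive under products. The exponential type of $F$ is $\max(h_+,h_-)$.
- A function of type zero that is bounded on a line is constant. Hence a Cartwright function with $F(iy)\to0$ as $y\to\pm\infty$ vanishes identically.

Let $s_1\ge s_2$ denote the singular values of a $2\times2$ matrix.

**Lemma 4.1.** *Let $\phi,\gamma$ be $2\times2$ matrix functions with Cartwright entries. Suppose that both $X=\phi$ and $X=\gamma$ satisfy*
$$s_j(X(-z))=s_j(X(z)),\qquad s_1(X(iy))=s_2(X(iy))\quad(y\in\mathbb R).\tag{4.1}$$
*Suppose also that, for nonreal $z$,*
$$\min\{s_1(\phi),s_2(\gamma)\}\le\frac2{|\operatorname{Im}z|},\qquad\min\{s_2(\phi),s_1(\gamma)\}\le\frac2{|\operatorname{Im}z|}.\tag{4.2}$$
*Then $\phi\equiv0$ or $\gamma\equiv0$.*

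*Proof.* Suppose neither vanishes identically. If one were constant, it would be invertible by (4.1). The other would then tend to $0$ along the imaginary axis, and so vanish. Thus both are unbounded.

**Step 1: one of them has type zero.** Let $\tau_\phi,\tau_\gamma$ be the exponential types. By (4.1), $\tau_\phi=\limsup_{y\to+\infty}y^{-1}\log\|\phi(iy)\|$ and $|\det\phi(iy)|=\|\phi(iy)\|^2$. So $h_+(\det\phi)=2\tau_\phi$, and likewise for $\gamma$. At $z=iy$ with $y\ge2$, (4.2) gives
$$|\det\phi\,\det\gamma|\le\max(\|\phi\|,\|\gamma\|)^2.$$
Hence $\tau_\phi+\tau_\gamma\le\max(\tau_\phi,\tau_\gamma)$.

**Step 2: an energy inequality.** Put $\xi_j=\log^+s_j(\phi)$ and $\eta_j=\log^+s_j(\gamma)$. These functions are locally Lipschitz. Although $\xi_2$ need not be subharmonic, both $\xi_1$ and
$$\xi_1+\xi_2=\max\{0,\ \log\|\phi\|,\ \log|\det\phi|\}$$
are subharmonic.

Let $\chi\ge0$ be Lipschitz with compact support. Test $\Delta\xi_1\ge0$ against $\chi(\xi_1-\xi_2)\ge0$, test $\Delta(\xi_1+\xi_2)\ge0$ against $\chi\xi_2\ge0$, and add. The cross terms cancel, leaving
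$$\int\chi\sum_j|\nabla\xi_j|^2\le-\int\sum_j\xi_j\nabla\xi_j\cdot\nabla\chi.\tag{4.3}$$

Let $D_\xi(r)=\int_{|z|<r}\sum_j|\nabla\xi_j|^2$, and define $D_\eta$ similarly. Both are locally absolutely continuous, and positive for large $r$. Taking for $\chi$ the square of a standard cutoff and using Cauchy–Schwarz gives $D_\xi(r)\le C\max_{|z|\le2r}\xi_1^2$. By Step 1,
$$D_\xi(r)D_\eta(r)=o(r^4).\tag{4.4}$$
Letting radial $\chi$ tend to the indicator of a disc gives, for almost every $r$,
$$D_\xi(r)\le r\int_0^{2\pi}\sum_j\xi_j\,\partial_r\xi_j\,d\theta.\tag{4.5}$$

For large $r$, the function $\xi_1$ is not identically zero on $|z|=r$. Define $\alpha_\xi(r)\ge0$ by
$$\int\sum_j(\partial_\theta\xi_j)^2d\theta=\alpha_\xi^2\int\sum_j\xi_j^2\,d\theta.$$
Then (4.5) yields
$$D_\xi'=r\int\sum_j\Big((\partial_r\xi_j)^2+\frac{\alpha_\xi^2}{r^2}\xi_j^2\Big)d\theta\ \ge\ 2\alpha_\xi\int\sum_j\xi_j\partial_r\xi_j\,d\theta\ \ge\ \frac{2\alpha_\xi}rD_\xi.\tag{4.6}$$
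The same holds for $\eta$.

**Step 3: gluing.** On the circle $|z|=r$ define
$$(U,W)=\begin{cases}(\xi_1,\eta_2),&\operatorname{Re}z\ge0,\\ (\xi_2,\eta_1),&\operatorname{Re}z\le0.\end{cases}$$
By the second part of (4.1), $U$ and $W$ are Lipschitz on the circle. By the first part,
$$\int U^2=\frac12\int\sum_j\xi_j^2,\qquad\int(\partial_\theta U)^2=\frac12\int\sum_j(\partial_\theta\xi_j)^2.$$
So $\alpha_\xi^2$ is the Rayleigh quotient of $U$. Likewise $\alpha_\eta^2$ is that of $W$.

By (4.2), $UW=0$ outside a set of angular measure $\delta=4\arcsin(2/r)$. Let $m_U,m_W$ be the angular measures of $\{U>0\}$ and $\{W>0\}$. Then $m_U+m_W\le2\pi+\delta$.

If $U$ has a zero, Wirtinger's inequality on each arc of $\{U>0\}$ gives $\alpha_\xi\ge\pi/m_U$. The same applies to $W$. If both have zeros, it follows that
$$\alpha_\xi+\alpha_\eta\ge\frac{4\pi}{m_U+m_W}\ge2-\frac\delta\pi .$$
If, say, $U$ has no zero, then $m_W\le\delta$, and $\alpha_\eta\ge\pi/\delta\ge2$ for large $r$.

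In all cases (4.6) gives $(\log D_\xi D_\eta)'\ge4/r-C/r^2$ for almost every large $r$. Hence $D_\xi D_\eta\ge cr^4$ with $c>0$, contradicting (4.4). ∎

## 5. The ordering theorem

In this section $M_H=M\neq\infty$ and $\beta=0$. Let $\mathcal K\subset L^2(\mathbf H)$ be the closed span of the ranges of all $\Gamma(z)$.

By (2.4), the map $\Gamma(z)c\mapsto c/(t-z)$ extends to a unitary map of $\mathcal K$ onto $L^2(\mu)$. It turns $R(z)$ into multiplication by $(t-z)^{-1}$. In particular,
$$iyR(iy)\to-1\quad\text{strongly on }\mathcal K\text{ as }y\to\pm\infty.\tag{5.1}$$
By (2.4) and (2.5), the operators $\Gamma$, $R$, $\mathsf P$, $\mathsf C$, transported to $L^2(\mu)$, depend only on $M$.

An open interval is *indivisible* if $H$ is a.e. equal on it to a constant rank one projection. A point $x\ge0$ is *regular* if it lies in no indivisible interval. The regular points form a closed set containing $0$, and its complementary intervals are indivisible.

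On an indivisible interval, $\mathbf H$ is a projection of rank two and $HJ\bar H=(\det H)J=0$. Hence $\mathbf HY$ is constant there for every solution of (1.3).

**Lemma 5.1.** *If $x$ is regular, then $1_{(0,x)}T(\cdot,z)c\in\mathcal K$ for all $z\in\mathbb C$ and $c\in\mathbb C^4$.*

*Proof.* Let $f\perp\mathcal K$, and let
$$Y_z(t)=T(t,z)\mathbf J\int_0^tT^\sharp\mathbf Hf$$
be the solution of (2.1) that vanishes at $0$. We must show that $Y_z(x)=0$.

By (2.3), $Y_z=R(z)f$ for nonreal $z$. So for compactly supported $g\in L^2(\mathbf H)$, the function $z\mapsto\int g^*\mathbf HY_z$ is entire of exponential type and is $O(1/|\operatorname{Im}z|)$. It vanishes by the Phragmén–Lindelöf principle in a strip and Liouville's theorem. Thus $\mathbf HY_z=0$ a.e.

The component $v$ of $Y_z$ therefore satisfies $Hv=0$ and $Jv'\in\operatorname{ran}\bar H$. Since $\bar H=H^T$, we get $v^TJv'=0$. If $v(x)\ne0$, then $v$ has constant direction near $x$, and $Hv=0$ shows that $x$ is not regular. The same argument applies to $\bar u$. So $Y_z(x)=0$. ∎

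Consequently, for regular $x$, the space $\mathcal K_x=1_{(0,x)}\mathcal K$ is a closed subspace of $\mathcal K$. It is invariant under $\mathsf P$ and $\mathsf C$.

**Lemma 5.2.** *Let $\mathcal M\subsetneq\mathcal K$ be a closed $\mathsf{PC}$-invariant subspace that is comparable, under inclusion, with every $\mathcal K_x$. Then $\mathcal M=\mathcal K_a$ for some regular $a$.*

*Proof.* The regular $x$ with $\mathcal K_x\subset\mathcal M$ form a nonempty closed bounded set. Let $a$ be its maximum. Let $b\le\infty$ be the infimum of the regular points greater than $a$. By comparability, $\mathcal M\ominus\mathcal K_a\subset1_{(a,b)}\mathcal K$.

The last space has dimension at most $2$, and is zero unless $a<b<\infty$. If $\mathcal M\ne\mathcal K_a$, Kramers' principle gives $\mathcal M=\mathcal K_b$. This contradicts the choice of $a$. ∎

For $f\in\mathcal K_x$ put
$$(\mathcal Ff)(z)=\int_0^x\Phi^\sharp\mathbf Hf,\qquad V(z)f=R(z)f-\Gamma(z)(\mathcal Ff)(z).\tag{5.2}$$
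By (2.3), $V(z)f$ is the solution of (2.1) that vanishes on $[x,\infty)$. For $t\le x$ it equals $-T(t,z)\mathbf J\int_t^xT^\sharp\mathbf Hf$. Hence $V(z)$ maps $\mathcal K_x$ into itself and is entire of exponential type. It also satisfies
$$\mathsf PV(z)\mathsf P=-V(-z),\qquad\mathsf CV(z)\mathsf C=V(\bar z).\tag{5.3}$$

**Lemma 5.3.** *All matrix elements of $V(z)$ are in the Cartwright class.*

*Proof.* For $z\in\mathbb C_+$, (2.2) gives
$$|Y^-(0)|^2+|Y^+(x)|^2\le|Y^+(0)|^2+|Y^-(x)|^2.$$
So the matrix $N(z):Y(0)\mapsto(Y^+(0),Y^-(x))$ is invertible, and $N^{-1}$ and $T(x,z)N^{-1}$ are bounded on $\mathbb C_+$. The entries of $T(x,\cdot)$ are thus quotients of bounded holomorphic functions. Therefore $\int\log^+\|T(x,t+i)\|\,(1+t^2)^{-1}dt<\infty$.

On the line $\operatorname{Im}z=1$ we have $\|R(z)\|\le1$, and $\|\Gamma(z)\|\le C(1+|z|)$ by (2.4). Applying (2.2) at $\bar z$ gives $|\mathcal Ff(z)|\le\|T(x,z)\|\,\|f\|$ there. Now use (5.2) and translation invariance. ∎

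A *frame* is an isometry $f:\mathbb C^2\to\mathcal K$ of the form $fc=c_1f_0+c_2\mathsf Cf_0$, where $\|f_0\|=1$ and $\mathsf Pf_0=f_0$. It satisfies $\mathsf Pf=f\sigma$ and $\mathsf Cf=f\kappa$. Since $\mathsf C$ interchanges the eigenspaces of $\mathsf P$, every subspace invariant under $\mathsf P$ and $\mathsf C$ is spanned by ranges of frames.

Let $p$ and $f$ be frames, with $f$ in $\mathcal K_x$. By (2.5) and (5.3), both $X=p^*Vf$ and $X=p^*\Gamma$ satisfy
$$\sigma X(z)\sigma=-X(-z),\qquad\kappa X(z)\kappa=X(\bar z).$$
Then $X(iy)^*X(iy)$ commutes with $\sigma\kappa$, whose square is $-1$. By Kramers' principle it is scalar. So these functions satisfy (4.1) wherever they are defined.

Now let $\tilde H$ be a second Hamiltonian with the same $M$. Identify both $\mathcal K$ and $\tilde{\mathcal K}$ with $L^2(\mu)$.

**Theorem 5.4 (ordering).** *If $x$ is regular for $H$ and $\tilde x$ is regular for $\tilde H$, then $\mathcal K_x\subset\tilde{\mathcal K}_{\tilde x}$ or $\tilde{\mathcal K}_{\tilde x}\subset\mathcal K_x$.*

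*Proof.* Suppose not. Choose a frame $f$ in $\mathcal K_x$ with $f_0\notin\tilde{\mathcal K}_{\tilde x}$. Let $p$ be the frame generated by the normalised projection of $f_0$ onto $\tilde{\mathcal K}_{\tilde x}^\perp$. Then $p^*f$ is a positive multiple of $I$. In the same way, choose frames $g$ in $\tilde{\mathcal K}_{\tilde x}$ and $q$ in $\mathcal K_x^\perp$ such that $q^*g$ is a positive multiple of $I$. Note that $p^*g=q^*f=0$.

Define the $2\times2$ matrix functions
$$F=\mathcal Ff,\qquad G=\tilde{\mathcal F}g,\qquad A=p^*\Gamma,\qquad B=q^*\Gamma,$$
$$\phi=p^*Vf=p^*Rf-AF,\qquad\gamma=q^*\tilde Vg=q^*Rg-BG.$$
The functions $\phi,\gamma$ have Cartwright entries and satisfy (4.1). Since $p^*\tilde Vg=0=q^*Vf$,
$$AG=p^*Rg,\qquad BF=q^*Rf.\tag{5.4}$$

If $BG$ is invertible, then $AF=(AG)(BG)^{-1}(BF)$. Otherwise $s_2(BG)=0$. This and the symmetric statement give
$$s_1(AF)\,s_2(BG)\le\|AG\|\|BF\|,\qquad s_2(AF)\,s_1(BG)\le\|AG\|\|BF\|.\tag{5.5}$$
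By (5.4), the right side is at most $|\operatorname{Im}z|^{-2}$. Also $s_j(\phi)\le s_j(AF)+|\operatorname{Im}z|^{-1}$, and similarly for $\gamma$. Hence (4.2) holds.

By Lemma 4.1 and symmetry, we may assume $\phi\equiv0$. Let $z=iy$ with $y\to\pm\infty$. By (5.1) and (5.4),
$$zAF=zp^*Rf\to-p^*f,\qquad zAG\to0,\qquad zBF\to0.$$
Since $p^*f$ is invertible, (5.5) gives $zBG\to0$. Therefore
$$q^*g+z\gamma(z)=q^*(1+zR)g-zBG\to0.$$
The left side has Cartwright entries, so it vanishes identically. At $z=0$ this says $q^*g=0$, a contradiction. ∎

## 6. Proof of Theorem 1

A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. So only injectivity remains.

Suppose $L_H=L_{\tilde H}$. It suffices to prove that $H=\tilde H$ on some interval $(0,l)$ with $l>0$. Indeed, suppose the maximal interval of agreement $(0,x_*)$ were bounded. The Hamiltonians shifted by $x_*$ would have the same family $T(x_*,z)L_H(z)$, so they would again agree near $0$, a contradiction.

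If $M=\infty$ or $\beta>0$, apply (B) to both Hamiltonians. When $\beta>0$ we have $\|M(iy)^{-1}\|\le1/(\beta y)$. So we may assume $M\neq\infty$ and $\beta=0$, and use Section 5.

**Claim.** *Let $x$ be regular for $H$, with $\mathcal K_x\ne\mathcal K$. Then $x$ is regular for $\tilde H$, $\tilde{\mathcal K}_x=\mathcal K_x$, and $\int_0^xH=\int_0^x\tilde H$.*

By Theorem 5.4 and Lemma 5.2, $\mathcal K_x=\tilde{\mathcal K}_{\tilde x}$ for some $\tilde x$ that is regular for $\tilde H$. Choose a frame $q$ in $\mathcal K_x^\perp$ and put $B=q^*\Gamma$. Then $B\not\equiv0$. By (4.1), $\det B$ vanishes identically in neither half-plane.

For $f\in\mathcal K_x$, (5.2) gives $B\,\mathcal Ff=q^*Rf=B\,\tilde{\mathcal F}f$. Hence $\mathcal Ff=\tilde{\mathcal F}f$.

The upper half of the vector $\int_0^xT^\sharp\mathbf Hf\in\mathbb C^4$ is $\mathcal Ff(z)$. Its lower half is $\Gamma(\bar z)^*f-M(z)\mathcal Ff(z)$. So this entire function of $z$ is the same for both systems. Setting $z=0$, we find that the map
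$$\Lambda:\mathcal K_x\to\mathbb C^4,\qquad \Lambda f=\int_0^x\mathbf Hf,$$
is the same for both systems.

By Lemma 5.1, $\Lambda^*c=1_{(0,x)}c$. Thus
$$\int_0^x\mathbf H=\Lambda\Lambda^*=\int_0^{\tilde x}\tilde{\mathbf H}.$$
Taking traces gives $x=\tilde x$. The claim is proved. It also holds with $H$ and $\tilde H$ interchanged.

**Case 1: one of the Hamiltonians, say $H$, has regular points $0<x<x'$.** By Lemma 5.1, $1_{(x,x')}c\in\mathcal K$ for all $c$, so $\mathcal K_x\neq\mathcal K$. By the claim, $H$ and $\tilde H$ have the same regular points in $[0,x]$, and their primitives agree at those points. On the complementary intervals both primitives are affine. So $H=\tilde H$ on $(0,x)$.

**Case 2: each has at most one positive regular point.** Then some interval $(0,l)$ is indivisible for both. For a unit vector $Y\in L_H(iy)$, (2.2) gives $yl\,|\mathbf HY|^2\le[Y]\le1$, where $\mathbf H$ denotes the value on $(0,l)$. The same bound holds for $\tilde{\mathbf H}$.

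Letting $y\to\infty$ produces a nonzero common null vector of $\mathbf H$ and $\tilde{\mathbf H}$. One of its components $v$, $\bar u$ is a nonzero common null vector of the rank one projections $H$ and $\tilde H$. So $H=\tilde H$ on $(0,l)$. ∎

**Corollary 6.1 (local form).** *Let $H,\tilde H\in\mathcal H$ and $l>0$. Then $\tilde H=H$ on $(0,l)$ if and only if $T_H(l,z)L_{\tilde H}(z)$ is nonnegative for all $z\in\mathbb C_+$.*

*Proof.* Necessity is part of Proposition 2.2. Conversely, if this family is nonnegative, it is admissible. So it equals $L_{H'}$ for some $H'\in\mathcal H$. The Hamiltonian formed by $H|_{(0,l)}$ followed by $H'$ has the family $L_{\tilde H}$, and hence equals $\tilde H$. ∎

## 7. Applications

Hamiltonians below are brought to trace one by a change of variable.

### 7.1. Sturm–Liouville operators with complex coefficients

On $[0,b)$, $0<b\le\infty$, let
$$\tau y=w^{-1}\big(-(py')'+qy\big).$$
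Here $p,q$ are complex-valued, $w>0$, and $1/p,q,w\in L^1_{\rm loc}[0,b)$. Write $W(y,\chi)=p(y\chi'-y'\chi)$.

Fix a nonzero solution $\varphi$ of $\tau\varphi=0$, and impose $W(y,\varphi)(0)=0$. If all solutions of $\tau y=0$ lie in $L^2(w)$ (the *limit circle case*), also impose $W(y,\chi)(b-)=0$ for a fixed nonzero solution $\chi$. Let $\mathcal T$ be the maximal operator in $L^2(w)$, restricted by these conditions.

Choose a solution $\theta$ with $W(\varphi,\theta)=-1$, and put $e=(\varphi,\theta)^T$. By variation of constants,
$$\tau y=f\iff y=e^Tu\ \text{ for some $u$ with }\ Ju'=-wfe.\tag{7.1}$$
Set $H=wee^*$. The substitution $F=(e^*v,e^Tu)$ identifies (1.2) with the hermitised equation $\tau F_2=zF_1$, $\bar\tau F_1=zF_2$. It gives $Y^*\mathbf HY=w|F|^2$.

The boundary condition at $0$ becomes $u_2(0)=0$. In the limit circle case $\ell=\int_0^bw|e|^2$ is finite, and the condition at $b$ becomes $\xi^Tu(b)=0$ for a unit vector $\xi$. We encode it by appending a half-line on which $H=\xi\xi^*$.

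The function $M_H$ is the Weyl matrix of the hermitised problem, and its measure is the *spectral pair of $(\mathcal T,\varphi)$*. Changing $\theta$ is operation (A), so the pair does not depend on $\theta$.

For $p=w=1$ and the condition $y'(0)+\alpha y(0)=0$, take
$$(\varphi,\varphi')(0)=\frac{(1,-\alpha)}{\sqrt{1+|\alpha|^2}},\qquad(\theta,\theta')(0)=\frac{(-\bar\alpha,-1)}{\sqrt{1+|\alpha|^2}},$$
with the values $(0,-1)$ and $(-1,0)$ for $\alpha=\infty$. Then $M_H$ is the function $M_\alpha$ of [PS3, PS4].

**Theorem 2.** *Suppose $(\mathcal T,\varphi)$ and $(\tilde{\mathcal T},\tilde\varphi)$ have the same spectral pair. Then there are an increasing bijection $\eta:[0,b)\to[0,\tilde b)$ and a zero-free complex function $k$, with $\eta,\eta^{-1},k$ locally absolutely continuous, such that*
$$\varphi=k\,\tilde\varphi\circ\eta,\qquad\eta'\,\tilde w\circ\eta=|k|^2w,\qquad\tilde p\circ\eta=k^2\eta'p.\tag{7.2}$$
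*The unitary map $y\mapsto k\,y\circ\eta$ carries $\operatorname{dom}\tilde{\mathcal T}$ onto $\operatorname{dom}\mathcal T$, and*
$$\mathcal T(k\,y\circ\eta)=\bar k\,(\tilde{\mathcal T}y)\circ\eta.$$
*In particular, for Schrödinger operators with complex $q\in L^1_{\rm loc}[0,b)$, the spectral pair determines $b$, $q$ and the boundary conditions at both ends.*

For real coefficients, results of this type are known; see [EGNT].

*Proof.* A nonzero solution of $\tau y=0$ cannot vanish on an interval, so $wee^*$ has no indivisible intervals. By (C) and Theorem 1, $\beta=\tilde\beta=0$. By (A), we may choose $\tilde\theta$ so that the two Weyl functions agree.

By Theorem 1, the trace-normed Hamiltonians agree. Since $\ell$ is the supremum of the regular points, $\ell=\tilde\ell$. If this number is finite, then $\xi\xi^*=\tilde\xi\tilde\xi^*$.

Let $t(x)=\int_0^xw|e|^2$, define $\tilde t$ similarly, and put $\eta=\tilde t^{-1}\circ t$. Both $t$ and $\tilde t$ have a.e. positive derivatives, so $\eta$ and $\eta^{-1}$ are locally absolutely continuous. Moreover,
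$$wee^*=\eta'\,(\tilde w\tilde e\tilde e^*)\circ\eta\quad\text{a.e.}$$
The vectors $e$ and $\tilde e\circ\eta$ are locally absolutely continuous and never zero. Hence $e=k\,\tilde e\circ\eta$ with $k$ as stated. This gives the first two identities in (7.2). Comparing Wronskians gives the third.

If $Ju'=-\tilde wf\tilde e$, then $J(u\circ\eta)'=-w\,(\bar k\,f\circ\eta)\,e$. The boundary conditions on $u$ are the same for both problems. So (7.1) gives the operator identity.

For Schrödinger operators, (7.2) says $\eta'=|k|^2$ and $k^2\eta'=1$. Hence $\eta(x)=x$ and $k=\pm1$. So $b=\tilde b$, $e=\pm\tilde e$, $q=\tilde q$ and $\mathcal T=\tilde{\mathcal T}$. ∎

### 7.2. The closure of the Schrödinger class

**Theorem 3.** *The Weyl functions of the Neumann operators $-d^2/dx^2+q$, with complex $q\in C_c^\infty(0,\infty)$, are dense in $\overline{\mathcal N}$.*

The self-adjoint analogue, and the use of canonical systems to prove it, are due to Hur [Hu].

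*Proof.* For a curve $\zeta:[0,\infty)\to\mathbb C$, let $H_\zeta(t)$ be the projection onto $(1,\zeta(t))^T$. The free operator gives $H_{\zeta_0}$, where $\dot\zeta_0=-1/(1+\zeta_0^2)$ and $\zeta_0(0)=0$.

Let $\zeta$ be a smooth immersion that equals $\zeta_0$ outside a compact subset of $(0,\infty)$. Put
$$x(t)=\int_0^t\Big(\frac{|\dot\zeta|}{1+|\zeta|^2}\Big)^{1/2},\qquad\varphi=\Big(-\frac{d\zeta}{dx}\Big)^{-1/2},\qquad\theta=\zeta\varphi,$$
using the continuous branch with $\varphi(0)=1$.

In the variable $x$ we have $W(\varphi,\theta)=-1$. So both functions solve $y''=qy$ with $q=\varphi''/\varphi$. On intervals where $\zeta=\zeta_0$ we have $d\zeta/dx=-1$. Hence $x(t)\to\infty$, $q\in C_c^\infty(0,\infty)$, and $\varphi,\theta$ have the Neumann initial values. Finally $|e|^2=dt/dx$, so the Hamiltonian of this operator is $H_\zeta$.

Every piecewise constant rank one Hamiltonian is a limit, locally in measure, of such $H_\zeta$. To see this, run an immersed curve through the required points in order, replacing $\infty$ by a large number. Parametrise it so that it stays near each point for almost the required time. Now apply Propositions 2.2 and 3.1. ∎

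### 7.3. Arbitrary complex Jacobi matrices

Let $\mathcal J$ be the Jacobi matrix with arbitrary parameters $a_n>0$, $b_n\in\mathbb C$. It is *proper* if its minimal and maximal operators coincide. Its hermitisation $\mathbb J$ is the block Jacobi matrix with blocks $a_n\epsilon$ and $\hat b_n$. Let $m_k$ be the top left $2\times2$ block of the matrix $\mathbb J^k$.

Define $e_n\in\mathbb C^2$ by
$$a_{n-1}e_{n-1}+b_ne_n+a_ne_{n+1}=0,\qquad a_{-1}=1,\quad e_{-1}=(0,-1)^T,\quad e_0=(1,0)^T.$$
Put $H=e_ne_n^*$ on $(n,n+1)$. Its trace-normed version $H_{\mathcal J}$ lives on $(0,\ell)$, where $\ell=\sum_{n\ge0}|e_n|^2$.

**Theorem 4.** *The spectral pairs with $\int t^kd\mu=m_k$ for all $k\ge0$ correspond bijectively to the Hamiltonians that equal $H_{\mathcal J}$ on $(0,\ell)$. Moreover, $\ell=\infty$ if and only if $\mathcal J$ is proper. So a proper matrix has exactly one such pair, and for any other matrix these pairs are parametrised by $\overline{\mathcal N}$.*

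*Proof.* For a solution of (1.2), the vector $F_n=(e_n^*v,e_n^Tu)$ is constant on $[n,n+1]$. Define $F_{-1}$ by the same formula at $x=0$. Since $a_ne_{n+1}^TJe_n=1$, the system (1.2) is equivalent to
$$a_{n-1}\epsilon F_{n-1}+\hat b_nF_n+a_n\epsilon F_{n+1}=zF_n.$$
Put $G_n=-a_{n-1}\epsilon F_{n-1}$. Then $Y(0)=(F_0,G_0)$. Also $[Y(n)]=\operatorname{Im}G_n^*F_n$, because both sides decrease by $\operatorname{Im}z\,|F_n|^2$ at each step.

By Corollary 6.1, the Hamiltonian of $M\in\overline{\mathcal N}$ extends $H_{\mathcal J}$ if and only if its planes stay nonnegative under all $T(n,z)$. In that case $[Y(n)]>0$ for every nonzero solution starting in the plane, since equality forces $F_n=F_{n+1}=0$. So the condition says that $F_n=M_nG_n$ with Herglotz functions $M_n$, where
$$M_0=M,\qquad M_n^{-1}=\hat b_n-z-a_n^2\epsilon M_{n+1}\epsilon.\tag{7.3}$$

We claim that this holds if and only if
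$$M(z)\sim-\sum_k m_kz^{-k-1}\qquad(z=iy,\ y\to+\infty).\tag{7.4}$$
If all $M_n$ are Herglotz, then $M_n(iy)=O(1/y)$ by (7.3). Iterating (7.3) gives (7.4), because the formal moment series of the stripped matrices obey the same recursion.

Conversely, assume (7.4). Then $-M^{-1}$ is a Herglotz function with linear term $zI$. So $M_1$ is Herglotz, and it satisfies (7.4) for the stripped matrix. Now use induction.

By the Hamburger–Nevanlinna theorem [Ak, Theorem 3.2.1], applied to each $c^*Mc$, condition (7.4) says that $M=\int(t-z)^{-1}d\mu$ and that $\mu$ has the moments $m_k$. With Theorem 1, this proves the first assertion.

If $\ell=\infty$, then $M_{H_{\mathcal J}}\neq\infty$. So for $z=\pm i$ there is no nonzero $\ell^2$ solution with $F_{-1}=0$. Thus $\mathbb J$ is essentially self-adjoint on finite sequences, which means that $\mathcal J$ is proper.

If $\ell<\infty$, both components of $(e_n)$ lie in the maximal domain and have a nonzero constant Wronskian. So $\mathcal J$ is not proper [ELY, Lemma 2.2 and Corollary 2.3]. In this case the Hamiltonian on $(\ell,\infty)$ is arbitrary, and Theorem 1 parametrises it by $\overline{\mathcal N}$. ∎
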